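# A short proof of the inductive McKay condition for type A

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Isaacs, Malle and Navarro [IMN] reduced the McKay conjecture to an *inductive McKay condition* on finite simple groups. We give a simpler proof of the following theorem of Cabanes and Späth [CS17].

**Theorem.** *The simple groups $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ satisfy the inductive McKay condition for every prime $\ell$.*

To my knowledge, [CS17] contains the only previous proof. The later uniform method of [CS19] excludes type A, and the proof of the McKay conjecture [CS24] relies on [CS17] for this type. The argument of [CS17] has three main parts. What is new here is a short replacement for each of them.

| Part | In [CS17] | Here |
|---|---|---|
| Global | Kawanaka's generalized Gelfand–Graev representations and his multiplicity-one theorem | Brauer's permutation lemma for unitary groups; linear characters of the unitriangular group for linear groups (§4) |
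| Local | Equivariant extension maps, extended Weyl groups, and Clifford theory of relative inertia groups | One explicit tensor product (§5) |
| Bijection | $d$-Harish-Chandra theory, Jordan decomposition for disconnected centre, and Malle's description of the $\ell'$-characters | Cores, quotients, and one hook-length inequality (§6) |

No result of [CS17] is used. As in that paper, we quote earlier work for the defining characteristic, for $n=2$, for one family with $n=\ell=3$, and for finitely many exceptional covers.

Several ideas are borrowed. Selecting a constituent by multiplicity one comes from [Sp, CS17]. Comparing invariant characters with invariant classes is used for other types in [CS19]. The use of cores and quotients goes back to Olsson [Ol] and Fong–Srinivasan [FS]. The factor set computation in §7 is Späth's [Sp].

## 2. Notation and quoted results

Let $q=p^m$, $K=\overline{\mathbb F}_p$, and $Q=\pm q$. The group $E=\langle\phi\rangle\times\langle\gamma\rangle\cong\mathbb Z\times C_2$ acts on every $\mathrm{GL}_n(K)$, including $K^\times$. Here $\phi$ raises entries to the $p$-th power and $\gamma$ is the inverse transpose.

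Put $F=\phi^m$ if $Q=q$, and $F=\gamma\phi^m$ if $Q=-q$. Write $\mathrm{GL}_n(Q)$ and $\mathrm{SL}_n(Q)$ for the groups of $F$-fixed points, so that $Q=-q$ gives the unitary groups. Put
$$D=E/\langle F\rangle,\qquad A=\{z\in K^\times: z^Q=z\}.$$
The cyclic group $A$ is both the group of determinants and the group of scalars in $\mathrm{GL}_n(Q)$. For $\delta\in\mathrm{Irr}(A)$ we abbreviate $(\delta\circ\det)\chi$ to $\delta\chi$.

### 2.1. Classes and characters of $\mathrm{GL}_n(Q)$

The letter $o$ always denotes an orbit of $x\mapsto x^Q$ on $K^\times$. Let $\Lambda_n$ be the set of partition-valued functions $\lambda$ on $K^\times$ that are constant on these orbits and satisfy $\sum_x|\lambda(x)|=n$. The groups $A$ and $E$ act on $K^\times$, hence on $\Lambda_n$. Put $\det\lambda=\prod_x x^{|\lambda(x)|}$.

The Jordan normal form labels the conjugacy classes of $\mathrm{GL}_n(Q)$ by $\Lambda_n$. The determinants of the centralizer of an element of type $\lambda$ form the subgroup of $A$ generated by the $j$-th powers, where $j$ runs over the parts of all $\lambda(x)$. Hence, if $\det\lambda=1$, the class splits into
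$$\gcd(|A|,\ \text{all parts of }\lambda)\tag{1}$$
classes of $\mathrm{SL}_n(Q)$.

By Green [Gr] and Lusztig–Srinivasan [LS], there are a bijection $\lambda\mapsto\chi_\lambda$ from $\Lambda_n$ to $\mathrm{Irr}(\mathrm{GL}_n(Q))$ and an isomorphism $z\mapsto\hat z$ from $A$ to $\mathrm{Irr}(A)$ with the following properties. The central character of $\chi_\lambda$ is $\widehat{\det\lambda}$, and
$$\hat z\chi_\lambda=\chi_{z\lambda},\qquad \chi_\lambda\circ\sigma=\chi_{\sigma\lambda}\qquad(z\in A,\ \sigma\in E),\tag{2}$$
$$\bigl(|\mathrm{GL}_n(Q)|/\chi_\lambda(1)\bigr)_{p'}=\prod_o\prod_h|Q^{|o|h}-1|,\tag{3}$$
where $h$ runs over the hook lengths of $\lambda(o)$. For (3) see [Mac, IV.6] and [TV, §5]. Equation (2) is read off from the formula for $\chi_\lambda$ in terms of Deligne–Lusztig characters; see [De, §3.2].

### 2.2. Two facts about linear groups

Let $U\le\mathrm{SL}_n(q)$ be the upper unitriangular group and let $L$ be a block diagonal Levi subgroup. Define a linear character of $U$ by
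$$\eta_L(x)=\exp\Bigl(\tfrac{2\pi\sqrt{-1}}{p}\,\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}\sum x_{i,i+1}\Bigr),$$
summing over those $i$ for which $i$ and $i+1$ lie in the same block.

**(Z)** Every irreducible character of $\mathrm{GL}_n(q)$ occurs exactly once in $\mathrm{Ind}_U^{\mathrm{GL}_n(q)}\eta_L$ for some $L$ (Zelevinsky [Ze, §12]).

**(HL)** Let $\pi_+$ and $\pi_-$ be the averaging idempotents of the upper and lower block unitriangular groups belonging to $L$, and let $G=\mathrm{SL}_n(q)$. Right multiplication by $\pi_-$ is a bijection $\mathbb CG\pi_+\to\mathbb CG\pi_-$ (Howlett–Lehrer; see [CE, Theorem 3.10]).

### 2.3. The inductive condition

The requirements of [IMN, §10] concern each perfect central extension of a simple group $S$ with cyclic $\ell'$-centre separately. We use Späth's reformulation [Sp, §2].

**Criterion.** *Let $G$ be quasisimple with $G/Z(G)=S$, and normal in a finite group $\Gamma$ inducing all of $\mathrm{Aut}(S)$. Let $P\in\mathrm{Syl}_\ell(G)$ and $N_\Gamma(P)\le\Delta\le\Gamma$, with $N=\Delta\cap G\ne G$. Suppose there is a $\Delta$-equivariant bijection $\psi\mapsto\chi$ from $\mathrm{Irr}_{\ell'}(N)$ to $\mathrm{Irr}_{\ell'}(G)$. Suppose also that representations affording $\chi$ and $\psi$ always extend to projective representations of $\Gamma_\chi$ and $\Delta_\psi$ such that*

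*(a) their factor sets are inflated from the same root-of-unity-valued factor set of $\Gamma_\chi/G=\Delta_\psi/N$;*

*(b) $C_\Gamma(G)$ acts in both by the same linear character.*

*Then the requirements of [IMN] hold for those extensions of $S$ that are quotients of $G$.*

The group $G$ need not be the universal cover. Indeed, both projective representations become ordinary representations in the central extension of $\Gamma_\chi$ defined by the factor set. There the centralizer of $G$ acts in both by one linear character. Dividing by its kernel gives the overgroup required in [IMN], and both cohomology classes to be compared are trivial.

## 3. Models

Let $v\in\mathrm{SL}_n(K)$ be fixed by $E$. Let $\tilde G_v$ be the centralizer in $\mathrm{GL}_n(K)$ of the element $vF$ of $\mathrm{GL}_n(K)\rtimes E$. For an $E$-stable subgroup $X\le\tilde G_v$ containing $v$, put
$$X_1=X\cap\mathrm{SL}_n(K),\qquad X^+=(X\rtimes E)/\langle vF\rangle,\qquad X_1^+=(X_1)^+.$$
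By the Lang–Steinberg theorem, $vF$ is $\mathrm{SL}_n(K)$-conjugate to $F$. Conjugation therefore identifies $\tilde G_v^+$ with $\mathrm{GL}_n(Q)\rtimes D$. This identification fixes scalars and respects the natural maps onto $A\rtimes D$. We use it without further comment.

Assume that $\det X=A$. Since $X/X_1=A$ is cyclic, each $\tilde\chi\in\mathrm{Irr}(X)$ restricts to the sum of an $A$-orbit in $\mathrm{Irr}(X_1)$, without multiplicities. This matches the $\mathrm{Irr}(A)$-orbits on $\mathrm{Irr}(X)$ with the $A$-orbits on $\mathrm{Irr}(X_1)$. If $\chi$ lies under $\tilde\chi$, then
$$\{\delta\in\mathrm{Irr}(A):\delta\tilde\chi=\tilde\chi\}=\mathrm{Irr}(A/A_\chi).\tag{4}$$

A *graded module* for $X$ is a finite-dimensional $\mathbb CX^+$-module $M=\bigoplus_{z\in A}M_z$ with
$$xM_z=M_{z\det x},\qquad \sigma M_z=M_{\sigma(z)}\qquad(x\in X,\ \sigma\in E).$$
Equivalently, $M$ is induced from an $X_1^+$-module $M_1$. Its restriction to $X$ is then $\mathrm{Ind}_{X_1}^XM_1$. A *model* is a graded module containing every irreducible character of $X$ exactly once.

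**Lemma 1.** *The following are equivalent.*

*(i) $X$ has a model.*

*(ii) Each irreducible character of $X$ occurs exactly once in some graded module.*

*(iii) Each $A$-orbit $O\subseteq\mathrm{Irr}(X_1)$ contains a character that extends to the stabilizer of $O$ in $X_1^+$.*

*If they hold, the $A$-orbits on $\mathrm{Irr}(X_1)$ have an $E$-stable transversal whose members extend to their stabilizers in $X_1^+$.*

*Proof.* Clearly (i) implies (ii). Suppose a character over $O$ occurs once in a graded module $M$. By Frobenius reciprocity, exactly one member of $O$ occurs in $M_1$, and it occurs once. Its isotypic component is stable under the stabilizer of $O$. This gives (iii).

Assume (iii). Choose one $O$ from each $E$-orbit of $A$-orbits, induce the given extensions to $X_1^+$, and take the direct sum. On $X_1$, this module contains exactly one member of each $A$-orbit, once. So it induces a model.

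For the last assertion, take the constituents of $M_1|_{X_1}$ for a model $M$. ∎

## 4. The global group

**Proposition 2.** *For every $n\ge1$, the group $\tilde G=\mathrm{GL}_n(Q)$ has a model.*

In this section $v=1$ and $G=\mathrm{SL}_n(Q)$.

### 4.1. The case $Q=q$

By (Z) and Lemma 1, it suffices to extend $\mathrm{Ind}_U^G\eta_L$ to $G^+=G\rtimes D$.

Let $\pi$ be the idempotent of the character $\eta_L|_{U\cap L}$. It commutes with $\pi_\pm$, and all three idempotents are fixed by $\phi$. So $W_\pm=\mathbb CG\pi_\pm\pi$ are modules for the index two subgroup $G\langle\phi\rangle$ of $G^+$. They are isomorphic by (HL), and $W_+$ extends $\mathrm{Ind}_U^G\eta_L$.

Let $y\in L$ have antidiagonal blocks with entries $1,-1,1,\dots$, starting from the top row. Each block has determinant $1$, so $y\in G$. The element $y\gamma$ commutes with $\phi$ and sends $\pi_+$ to $\pi_-$. It normalizes $U\cap L$ and reverses the superdiagonal of each block, so it fixes $\pi$.

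Thus $W_-$ is the $y\gamma$-conjugate of $W_+$, and the character of $W_+$ is $G^+$-invariant. An invariant character of a subgroup of index two extends: extend each invariant constituent, and induce one member of each conjugate pair. ∎

### 4.2. The case $Q=-q$

Fix $\sigma\in E$, and call an $A$-orbit *stable* if $\sigma$ preserves it. Now $D$ is cyclic, and invariant irreducible characters extend over cyclic quotients. By Lemma 1(iii), it suffices to prove:

> Every stable $A$-orbit on $\mathrm{Irr}(G)$ contains a $\sigma$-fixed point.

We prove this first for the set $\mathrm{Cl}(G)$ of conjugacy classes, and then transfer it by counting.

**Step 1.** *Every stable $A$-orbit on $\mathrm{Cl}(G)$ contains a $\sigma$-fixed point.*

The union of such an orbit is the set of $F$-fixed points of a $\mathrm{GL}_n(K)$-class $\mathbf C$, and $\mathbf C$ is stable under $E_0=\langle\sigma,F\rangle$.

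If $\gamma\notin E_0$, then $E_0$ is generated by some $\phi^d$ or $\gamma\phi^d$ with $d>0$. By Lang–Steinberg, $E_0$ fixes an element of $\mathbf C$, and we are done.

Otherwise $E_0=\langle\gamma,\phi^d\rangle=\langle F,\phi^d\rangle$ with $d\mid m$. Each invariant factor $f$ of $\mathbf C$ then lies in $\mathbb F_{p^d}[t]$, and its multiset of roots is closed under inversion. So $t\mapsto t^{-1}$ defines an automorphism $x\mapsto\bar x$ of $\mathbb F_{p^d}[t]/(f)$.

Use the basis $1,t,\dots,t^{\deg f-1}$, and let $\beta(x,x')$ be the coefficient of $1$ in $x\overline{x'}$. This bilinear form is invariant under multiplication by $t$. Its Gram matrix is unitriangular, since $\beta(t^i,t^j)=\delta_{ij}$ for $i\ge j$.

Summing over the invariant factors, we obtain $\phi^d$-fixed matrices $g\in\mathbf C$ and $B\in\mathrm{SL}_n(K)$ with $g^{\mathsf T}Bg=B$. Hence
$$F(g)=\gamma(g)=BgB^{-1}.$$
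By Lang–Steinberg, $B=F(y)^{-1}y$ for some $y\in\mathrm{SL}_n(K)$. Then $g'=ygy^{-1}$ and $x=\phi^d(y)y^{-1}$ are fixed by $F$, so they lie in $G$. Since $\phi^d(g')=xg'x^{-1}$, the $G$-class of $g'$ is fixed by $E_0$.

**Step 2.** *For each divisor $k$ of $|A|$, the sets $\mathrm{Cl}(G)$ and $\mathrm{Irr}(G)$ have equally many stable orbits of length divisible by $k$.*

By (1), such orbits on $\mathrm{Cl}(G)$ correspond to the $\sigma$-fixed $\lambda\in\Lambda_n$ with $\det\lambda=1$ and all parts divisible by $k$. By (2) and (4), such orbits on $\mathrm{Irr}(G)$ correspond to the stable $A$-orbits of those $\lambda$ that are invariant under the $k$-th roots of unity. If $k\nmid n$, there are none of either kind.

Suppose $k\mid n$, and put
$$J=\{g\in\mathrm{GL}_{n/k}(Q):(\det g)^k=1\}.$$
Dividing all parts by $k$ shows that the first number counts the $\sigma$-fixed classes of $\mathrm{GL}_{n/k}(Q)$ contained in $J$.

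For the second number, write $\lambda(x)=\mu(x^k)$ with $\mu\in\Lambda_{n/k}$. Multiplication of $\lambda$ by $z$ becomes multiplication of $\mu$ by $z^k$. So the second number counts the $\sigma$-stable orbits of $\{\hat z^k:z\in A\}$ on $\mathrm{Irr}(\mathrm{GL}_{n/k}(Q))$.

A class function on $\mathrm{GL}_{n/k}(Q)$ is invariant under multiplication by all $\hat z^k$ exactly when it vanishes outside $J$. The space of these functions therefore has two bases permuted by $\sigma$: the indicator functions of the classes in $J$, and the orbit sums of irreducible characters. Both numbers equal the trace of $\sigma$ on this space.

**Step 3.** By Step 2 and downward induction on $k$, the two sets have the same number $n_k$ of stable orbits of length exactly $k$.

Let $m_k\ge1$ be the number of fixed points of $\sigma$ on the group $A/A^k$. A stable orbit of length $k$ that has a fixed point is isomorphic to $A/A^k$ as a $\langle\sigma\rangle$-set. So every stable orbit of length $k$ has either $0$ or $m_k$ fixed points.

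By Step 1, $\sigma$ fixes $\sum_k n_km_k$ classes of $G$. By Brauer's permutation lemma, it fixes equally many irreducible characters. Hence every stable orbit on $\mathrm{Irr}(G)$ has a fixed point. ∎

## 5. The local group

From now on $n\ge3$, and $\ell\ne p$ is a prime dividing $|\mathrm{SL}_n(Q)|$. Let $e$ be the order of $Q$ modulo $\ell$, or modulo $4$ if $\ell=2$. Write $n=ea+r$ with $0\le r<e$. Then $a\ge1$.

Let $u\in\mathrm{SL}_e(K)$ send the $i$-th basis vector to the $(i+1)$-st for $i<e$, and the last to $(-1)^{e-1}$ times the first. It is fixed by $E$, and $u^e=(-1)^{e-1}I_e$. Put
$$T=\{\mathrm{diag}(t,t^Q,\dots,t^{Q^{e-1}}): t\in K^\times,\ t^{Q^e}=t\},\qquad H=T\langle u\rangle .$$
We identify an element of $T$ with its first entry. Then $u^{-1}tu=t^Q$, $|H:T|=e$ and $\det T=A$. The group $H$ centralizes $uF$, so §3 applies to $H$ with $u$ in place of $v$.

Now put $v=\mathrm{diag}(u,\dots,u,I_r)$ and
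$$\tilde G=\tilde G_v,\qquad \tilde N=(H\wr\mathfrak S_a)\times\mathrm{GL}_r(Q)\le\tilde G,$$
where $\mathfrak S_a$ consists of block permutation matrices. Let $G$ and $N$ be the subgroups of determinant $1$ in $\tilde G$ and $\tilde N$.

### 5.1. Characters of $H$

Choose a generator $g$ of $T$. Extend the faithful character $\widehat{\det g}$ of $A\le T$ to a faithful character $\theta$ of $T$, and put $\theta_{g^i}=\theta^i$. Since $\det$ and each $\sigma\in E$ act on $T$ as power maps,
$$\theta_s|_A=\widehat{\det s},\qquad \hat z\theta_s=\theta_{zs},\qquad \theta_s\circ\sigma=\theta_{\sigma(s)}.$$

The orbits $o$ contained in $T$ are those with $|o|$ dividing $e$. For $s\in o$, the character $\theta_s$ has $e/|o|$ extensions to its stabilizer $T\langle u^{|o|}\rangle$. Number them by $j=1,\dots,e/|o|$, in increasing order of the argument in $[0,2\pi)$ of their value at $u^{|o|}$.

Inducing them to $H$ gives characters $\xi_{o,j}$, independent of the choice of $s\in o$. These are the distinct irreducible characters of $H$. As $u$ is $E$-fixed and has determinant $1$,
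$$\hat z\xi_{o,j}=\xi_{zo,j},\qquad \xi_{o,j}\circ\sigma=\xi_{\sigma o,j}.\tag{5}$$

**Lemma 3.** *$H$ has a model.*

*Proof.* By Mackey's formula, $\xi_{o,j}|_{\langle u\rangle}$ is induced from a linear character of $\langle u^{|o|}\rangle$. So it is multiplicity-free. Extend one of its constituents to the abelian group $\langle u\rangle^+\le H_1^+$ and induce to $H^+$. This is a graded module containing $\xi_{o,j}$ once. Apply Lemma 1. ∎

### 5.2. Characters of $\tilde N$

Let $V_\xi$ afford $\xi\in\mathrm{Irr}(H)$, and let $-I_e\in Z(H)$ act on it by $\omega_\xi=\pm1$. Let $V_\xi^{[k]}$ be the $H\wr\mathfrak S_k$-module $V_\xi^{\otimes k}$ in which a transposition acts as *$\omega_\xi$ times* the flip of the two factors. A block transposition and $-I_e$ both have determinant $(-1)^e$. This choice of sign therefore gives $\hat zV_\xi^{[k]}\cong V_{\hat z\xi}^{[k]}$.

Write $Y^\rho$ for the Specht module of a partition $\rho$. The irreducible characters of $H\wr\mathfrak S_a$ are labelled by the partition-valued functions $\mu$ on $\mathrm{Irr}(H)$ of total size $a$. The character $\psi_\mu$ is induced from the module
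$$\boxtimes_\xi\bigl(V_\xi^{[|\mu(\xi)|]}\otimes Y^{\mu(\xi)}\bigr)\quad\text{of}\quad \prod_\xi H\wr\mathfrak S_{|\mu(\xi)|}.$$
Let $A$ and $E$ act on the labels $\mu$ through (5). By the choice of sign, and because $E$ fixes $\mathfrak S_a$ and $-I_e$,
$$\hat z\psi_\mu=\psi_{z\mu},\qquad \psi_\mu\circ\sigma=\psi_{\sigma\mu}.\tag{6}$$
The irreducible characters of $\tilde N$ are the $\psi_\mu\times\chi_\kappa$ with $\kappa\in\Lambda_r$.

**Proposition 4.** *$\tilde N$ has a model.*

*Proof.* Let $M$ be a model for $H$. Grade $M^{\otimes a}$ by the product of the degrees. Let $H^a$ act factorwise and $E$ diagonally.

Let $J_i$ be the action of $-I_e$ on the $i$-th factor, and let $\tau_i$ flip the factors $i$ and $i+1$. With $\zeta=(1+\sqrt{-1})/2$, put
$$t_i=\tau_i\,(\zeta J_i+\bar\zeta J_{i+1}).$$
Consider a tensor product of eigenvectors of $-I_e$, with eigenvalues $\alpha,\beta\in\{\pm1\}$ in positions $i,i+1$. The operator $t_i$ flips these two factors and multiplies by $f(\alpha,\beta)=\zeta\alpha+\bar\zeta\beta$. We have
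$$f(\alpha,\beta)f(\beta,\alpha)=1,\qquad f(\alpha,\alpha)=\alpha .$$
Hence $t_i^2=1$. Distant $t_i$ commute. Both sides of the braid relation reverse three adjacent factors and multiply by $f(\alpha_1,\alpha_2)f(\alpha_1,\alpha_3)f(\alpha_2,\alpha_3)$, where the $\alpha_j$ are their eigenvalues.

The $J_i$ commute with $H^a$ and $E$. So $(i,i+1)\mapsto t_i$ makes $M^{\otimes a}$ a module for $(H\wr\mathfrak S_a)\rtimes E$. Moreover, $t_i$ multiplies degrees by $(-1)^e$, which is the determinant of the block transposition.

Let $M'$ be a model for $\mathrm{GL}_r(Q)$, given by Proposition 2. If $r=0$, take $M'=\mathbb C$ in degree $1$. For a partition $\rho$ of $a$, place $Y^\rho$ in degree $1$, with $H^a$ and $E$ acting trivially. The element $vF$ acts trivially on every factor of
$$M^{\otimes a}\otimes Y^\rho\otimes M',\tag{7}$$
so this is a graded module for $\tilde N$.

Every irreducible character of $H^a$ occurs once in $M^{\otimes a}$. Since $f(\alpha,\alpha)=\alpha$, the inertia group acts on the component $\boxtimes_\xi V_\xi^{\otimes|\mu(\xi)|}$ as $\boxtimes_\xi V_\xi^{[|\mu(\xi)|]}$. By Clifford theory, the multiplicity of $\psi_\mu\times\chi_\kappa$ in (7) is therefore the multiplicity of $\boxtimes_\xi Y^{\mu(\xi)}$ in the restriction of $Y^\rho$.

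This is the coefficient of the Schur function $s_\rho$ in $\prod_\xi s_{\mu(\xi)}$. For $\rho_i=\sum_\xi\mu(\xi)_i$ it equals $1$, as one sees by comparing leading monomials. Apply Lemma 1. ∎

## 6. The correspondence

**Proposition 5.** *There is an injection $\mathrm{Irr}(\tilde N)\to\mathrm{Irr}(\tilde G)$ that commutes with $\mathrm{Irr}(A)$ and $E$, preserves the character by which the scalars act, and preserves $\ell$-parts of degrees. Its image contains every character lying over $\mathrm{Irr}_{\ell'}(G)$.*

*Proof.* Recall that a partition corresponds bijectively to the pair formed by its $k$-core and its $k$-quotient, the latter being a $k$-tuple of partitions. The hook lengths divisible by $k$ are exactly $k$ times the hook lengths of the quotient [Mac, I.1].

For each orbit $o$, put
$$e_o=e/\gcd(e,|o|),\qquad f_o=|o|/\gcd(e,|o|).$$

*Definition.* Send $\psi_\mu\times\chi_\kappa$ to $\chi_\lambda$, where $\lambda$ is defined as follows.

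- If $|o|$ divides $e$, then $\lambda(o)$ has $e_o$-core $\kappa(o)$ and $e_o$-quotient $(\mu(\xi_{o,j}))_j$. Note that $\kappa(o)$ is an $e_o$-core, because $|o||\kappa(o)|\le r<e$.
- Otherwise $\lambda(o)=\kappa(o)$.

Then $\lambda$ has total size $r+ea=n$, and the map is injective. It is equivariant by (2), (5) and (6). On both sides the scalars act by $\hat z$, where
$$z=\det\kappa\cdot\prod_{o,j}\Bigl(\prod_{x\in o}x\Bigr)^{e_o|\mu(\xi_{o,j})|}.$$

*Degrees.* Let $\nu$ be the $\ell$-adic valuation, and put $b=\nu(Q^e-1)$ and $c=\nu(e)$. Then $c=0$ unless $\ell=e=2$, in which case $c=1$ and $b\ge3$. In all cases $\ell^b\ge3$. Lifting the exponent gives
$$\nu(Q^j-1)=\begin{cases}b+\nu(j/e)&\text{if }e\mid j,\\ c&\text{otherwise.}\end{cases}$$
It follows that
$$\nu(|\tilde G|)=ab+\nu(a!)+c(n-a)=a(b+c)+\nu(a!)+cr=\nu(|\tilde N|).\tag{8}$$

For an irreducible character $\chi$ of a group $X$, put $\mathrm{def}\,\chi=\nu(|X|/\chi(1))$. For arbitrary $\lambda\in\Lambda_n$, let $\mathcal H_o$ be the multiset of hook lengths of the $e_o$-quotient of $\lambda(o)$, and put $w_o=|\mathcal H_o|$. By (3),
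$$\mathrm{def}\,\chi_\lambda=\sum_o\sum_{h\in\mathcal H_o}\bigl(b+\nu(f_oh)\bigr)+c\sum_o\bigl(|\lambda(o)|-w_o\bigr).\tag{9}$$

Suppose $\lambda$ comes from $(\mu,\kappa)$. Then $f_o=1$ whenever $w_o>0$, and $|\lambda(o)|-w_o=|\kappa(o)|+(e_o-1)w_o$. Since $c(e_o-1)=\nu(e_o)$, the right side of (9) becomes
$$\sum_o\sum_{h\in\mathcal H_o}\bigl(b+\nu(e_o)+\nu(h)\bigr)+c\sum_o|\kappa(o)|.$$
The first term is $\mathrm{def}\,\psi_\mu$, by the hook formula and $\mathrm{def}\,\xi_{o,j}=b+\nu(e_o)$. The second is $\mathrm{def}\,\chi_\kappa$, by (3). In view of (8), the map preserves $\ell$-parts of degrees.

*Image.* Let $\lambda$ be arbitrary again, and put $w=\sum_ow_o$. From $e\sum f_ow_o=\sum|o|e_ow_o\le n$ we get
$$w\le\sum_of_ow_o\le a.$$
If $w=a$, then $|o|$ divides $e$ whenever $w_o>0$, and the cores form an element of $\Lambda_r$. So in that case $\chi_\lambda$ lies in the image.

The product of the members of $\mathcal H_o$ divides $w_o!$. Also $\prod_of_o^{w_o}w_o!$ divides $a!$, since it is the order of a subgroup $\prod_oC_{f_o}\wr\mathfrak S_{w_o}$ of $\mathfrak S_a$. So (9) is at most $wb+\nu(a!)+c(n-w)$. With (8) this gives
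$$\nu(\chi_\lambda(1))\ge(a-w)(b-c).\tag{10}$$

Now let $\chi_\lambda$ lie over $\mathrm{Irr}_{\ell'}(G)$, and let $k$ be the order of the stabilizer of $\lambda$ in $A$. By (2) and (4),
$$\nu(\chi_\lambda(1))=\nu(k)\le\nu(Q-1).$$
If $e>1$, then $\nu(Q-1)=c<b-c$, and (10) forces $w=a$.

If $e=1$ and $w<a$, then (10) forces $a-w=1$ and $\nu(k)=b$. Here $a-w=\sum_o(|o|-1)|\lambda(o)|$, so the support of $\lambda$ has exactly two points outside $A$. The stabilizer of $\lambda$ permutes these points freely, so $k\le2$. This contradicts $k\ge\ell^b\ge3$. Hence $w=a$ in all cases. ∎

## 7. Proof of the Theorem

Let $S=\mathrm{PSL}_n(Q)$ be simple, and let $\ell$ divide $|S|$. The inductive McKay condition was known before [CS17] in the following cases:

- $\ell=p$ [Sp, Theorem 1.1];
- $n=2$, which also covers $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$ [IMN, §15];
- $n=\ell=3$ and $Q\equiv4,7\pmod9$ [Ma08b, §3].

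Exclude these. We verify the Criterion for the groups $G$ and $N$ of §5, with $\Gamma=\tilde G^+$ and $\Delta=\tilde N^+$. Note that $\Gamma/G=\Delta/N=A\rtimes D$.

**The groups.** The group $\Gamma$ induces $\mathrm{Aut}(S)$, and $C_\Gamma(G)$ is the group of scalars [GLS, Theorem 2.5.1].

Let $d$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. With respect to $vF$, the diagonal torus of $\mathrm{SL}_n(K)$ contains a Sylow $\Phi_d$-torus. Its centralizer in $\mathrm{GL}_n(K)$ is $(K^\times)^{ea}\times\mathrm{GL}_r(K)$, and its relative Weyl group is $C_e\wr\mathfrak S_a$. So its normalizer in $G$ is $N$.

Outside the excluded cases, this normalizer contains $N_G(P)$ for some $P\in\mathrm{Syl}_\ell(G)$ [Ma07, Theorems 5.14 and 5.19]. The Frattini argument gives $\Delta=N\,N_\Delta(P)$. Hence $\Gamma=G\,N_\Delta(P)$ and $N_\Gamma(P)=N_G(P)N_\Delta(P)\le\Delta$. Finally $N\ne G$, because
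$$|N|_p\le((ea)!)_p\,q^{\binom r2}<q^{ea+\binom r2}\le q^{\binom n2}=|G|_p.$$

**The bijection.** By Propositions 2 and 4, Lemma 1 provides $E$-stable transversals $\mathcal T_G\subseteq\mathrm{Irr}(G)$ and $\mathcal T_N\subseteq\mathrm{Irr}(N)$. Given $\tilde\psi\mapsto\tilde\chi$ as in Proposition 5, let $\psi\in\mathcal T_N$ and $\chi\in\mathcal T_G$ lie under these characters.

Since the map of Proposition 5 commutes with $\mathrm{Irr}(A)$ and $E$, the rule $\psi\mapsto\chi$ is a well-defined $E$-equivariant injection $\mathcal T_N\to\mathcal T_G$. By (4), $A_\psi=A_\chi$. So it extends to an $A\rtimes E$-equivariant, and hence $\Delta$-equivariant, injection $\mathrm{Irr}(N)\to\mathrm{Irr}(G)$.

We have $\tilde\psi(1)/\psi(1)=|A:A_\chi|=\tilde\chi(1)/\chi(1)$. By Proposition 5, the injection therefore restricts to a bijection $\mathrm{Irr}_{\ell'}(N)\to\mathrm{Irr}_{\ell'}(G)$.

**The factor sets.** After conjugating by $\tilde N$, it suffices to treat $\psi\in\mathcal T_N$ and $\chi\in\mathcal T_G$ as above. Since $\mathcal T_G$ is an $E$-stable transversal, $\Gamma_\chi=\tilde G_\chi\,G^+_\chi$.

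Let $R$ be a representation of $\tilde G_\chi$ affording the extension of $\chi$ that induces $\tilde\chi$. By Lemma 1, there is a representation $R'$ of $G^+_\chi$ with $R'|_G=R|_G$. Put
$$\mathcal P(xy)=R(x)R'(y)\qquad(x\in\tilde G_\chi,\ y\in G^+_\chi).$$
By Schur's lemma, there is $\delta_y\in\mathrm{Irr}(A_\chi)$ with
$$R'(y)^{-1}R(yxy^{-1})R'(y)=\delta_y(\det x)R(x)\qquad(x\in\tilde G_\chi).$$
So $\mathcal P$ is a projective representation with factor set $(xy,x'y')\mapsto\delta_y(\det x')^{-1}$.

Take traces in the last display and induce to $\tilde G$. For every extension $\delta\in\mathrm{Irr}(A)$ of $\delta_y$, we get
$$\tilde\chi(yxy^{-1})=\delta(\det x)\tilde\chi(x)\qquad(x\in\tilde G).$$
By (4), this equation determines $\delta_y$. Thus the factor set is inflated from $\Gamma_\chi/G$ and depends only on the stabilizer of $\tilde\chi$ in $\mathrm{Irr}(A)\rtimes D$.

The character $\tilde\psi$ has the same stabilizer, so the same construction for $\psi$ gives the same factor set. This proves (a). Condition (b) holds because the scalars act by the same character in $\tilde\chi$ and $\tilde\psi$.

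**Exceptional covers.** The Criterion now settles all covers of $S$ that are quotients of $G$. By [GLS, §6.1], other covers exist only for five of the remaining groups.

For $\mathrm{PSL}_3(4)$, $\mathrm{PSL}_4(2)\cong\mathfrak A_8$, $\mathrm{PSU}_4(3)$ and $\mathrm{PSU}_6(2)$, Malle verified the requirements for those other covers [Ma08a, in particular Theorem 4.1].

The fifth group is $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$, of order $2^6\cdot3^4\cdot5$. Both $2$ and $3$ are defining characteristics, so [Sp] applies to them. For $\ell=5$ we use that the condition holds for odd primes with cyclic Sylow subgroups [KS]. This completes the proof. ∎
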